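# Riemann surfaces all of whose coverings satisfy the corona theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved the corona theorem on all coverings of a Carathéodory hyperbolic Riemann surface of finite type. We determine all Riemann surfaces whose coverings have this property. For a surface with a Green function, the necessary and sufficient condition is the finiteness of a potential-theoretic invariant $\kappa$. It is also equivalent to the existence of Forelli projections on all coverings, and it gives corona bounds independent of the number of functions. In particular, all coverings of the disc minus a discrete set $Z$ satisfy the corona theorem if and only if $Z$ is interpolating. We also prove a conjecture of Brudnyi on projections.

## 1. Introduction

Surfaces and coverings are connected, and coverings are unbranched. A surface $X$ *satisfies the corona theorem* if $\sum f_ju_j=1$ is solvable in $H^\infty(X)$ whenever $f_1,\dots,f_n\in H^\infty(X)$ and $\inf_X\sum|f_j|>0$. For $X=\mathbb D/G$ we identify $H^\infty(X)$ with the $G$-invariant functions in $H^\infty(\mathbb D)$. A *Forelli projection* is a bounded $H^\infty(X)$-linear projection of $H^\infty(\mathbb D)$ onto $H^\infty(X)$. It transfers Carleson's corona theorem from $\mathbb D$ to $X$.

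### Previous results

Such projections were constructed for bordered surfaces by Forelli [F] and Earle–Marden [EM], for homogeneous Denjoy domains by Carleson [C], and under an interpolation condition on the critical points of the Green function by Jones–Marshall [JM]. Brudnyi [B1] constructed them for coverings of bordered surfaces and their $\pi_1$-injective subdomains.

The main theorem of [B2] gives the corona theorem on all coverings of a Carathéodory hyperbolic surface $Y$ of finite type (that is, with finitely generated $\pi_1$), with an unspecified bound $C(Y,n,\delta)$. A matrix completion theorem for the same surfaces is in [B3].

In the other direction, Cole (see [Gam]) found the first surface with corona. Barrett–Diller [BD] showed that the corona theorem fails on the homology covering of a domain whose complement in the sphere has positive capacity and zero length. Lárusson [L] showed that it fails on coverings of certain compact surfaces. To my knowledge, no necessary and sufficient condition on the base was known.

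### New results

Let $\pi:\mathbb D\to Y=\mathbb D/\Gamma$ be the universal covering of a surface with Green function $g_Y$. We normalize by $g(z,w)=g_{\mathbb D}(z,w)=\log\left|\frac{1-\bar wz}{z-w}\right|$. For a positive measure $\nu$ and $L\subset Y$ put
$$\|\nu\|_{L,Y}=\sup_{y\in L}\frac1{2\pi}\int_L g_Y(y,\cdot)\,d\nu .$$
A *partition over* a compact set $L\subset Y$ is a finite family $\psi=(\psi_j)$ of real functions in $C_c^\infty(\mathbb D)$ with $\sum_j\sum_{\gamma\in\Gamma}(\psi_j\circ\gamma)^2=1$ on $\pi^{-1}(L)$. Its *energy*
$$e_\psi=4\sum_{j,\gamma}|\nabla(\psi_j\circ\gamma)|^2\,dA$$
descends to a measure on $Y$. Define
$$\kappa(Y)=\sup_L\ \inf_\psi\ \|e_\psi\|_{L,Y}.$$

**Theorem A.** *For a Riemann surface $Y$ with a Green function, the following are equivalent.*

* *(a) Every covering of $Y$ satisfies the corona theorem. (Pairs of functions suffice.)*
* *(b) On every covering $X$ of $Y$, each sequence whose preimage in $\mathbb D$ is interpolating for $H^\infty(\mathbb D)$ is interpolating for $H^\infty(X)$.*
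* *(c) Every covering of $Y$ has a Forelli projection.*
* *(d) $\kappa=\kappa(Y)<\infty$.*

*Suppose these hold. Let $X$ be any surface with a nonconstant holomorphic map to $Y$ that is injective on $\pi_1$, for example a covering. Then $H^\infty(X)$ separates points, and $X$ has a Forelli projection of norm at most $C(1+\kappa)e^\kappa$, also on operator-valued functions. If $f:X\to\ell^2$ is holomorphic and $0<\delta\le\|f(x)\|\le1$, there is a holomorphic $u:X\to\ell^2$ with*
$$\sum_j f_ju_j=1,\qquad \sup_X\|u\|\le C(1+\kappa)e^{\kappa}\,\delta^{-2}\log(e/\delta).$$
*Here $C$ is an absolute constant.*

**Theorem B.** *If $Y$ has no Green function, then all its coverings satisfy the corona theorem if and only if $\pi_1(Y)$ is abelian. In particular, every compact surface of genus at least two has a covering on which the corona theorem fails.*

**Theorem C.**

* *(i) If $Y$ has finite type and a Green function, then $\kappa(Y)<\infty$.*
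* *(ii) Let $Y_0$ have a Green function and let $Z\subset Y_0$ be closed and discrete. Then $\kappa(Y_0\setminus Z)<\infty$ if and only if $\kappa(Y_0)<\infty$ and the preimage of $Z$ in the universal covering disc of $Y_0$ is interpolating.*
* *(iii) If $U$ is $\mathbb D$ minus a family of disjoint closed discs of hyperbolic radii at least $c>0$, then $\kappa(U)\le C(c)$.*

Theorem A and part (i) contain the main theorem of [B2], with a bound independent of $n$ and explicit in $\delta$. Parts (ii) and (iii) give bases of infinite type. For instance, the corona theorem holds on every branched covering of the disc, with any number of sheets, whose branch values form an interpolating sequence. By (iii), $U$ has a Forelli projection with norm bounded in terms of $c$ only. This was conjectured in Remark 1.4 of the arXiv version of [B1].

### Method and tools

We study the best bound $K$ for holomorphic partitions of unity. A Carleson-type embedding inequality with constant $A$ implies the self-improving estimate $K\le CA\log 2K$. We derive that inequality both from (d) and from (a).

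Holomorphic partitions of unity of this kind appear in [C] and [B1]. We adapt Wolff's proof of the corona theorem (see [Gar]), Uchiyama's exponential weight, the Drury–Varopoulos averaging argument from interpolation theory, the use of homology coverings in [BD], and Cole's extraction of roots.

Besides standard potential theory and Fuchsian group theory [Be2], we use the following results.

* A set $Z\subset\mathbb D$ is interpolating if and only if $\sup_{z\in Z}\sum_{w\in Z\setminus\{z\}}g(z,w)<\infty$. Equivalently, $Z$ is separated and $\sum(1-|z|)\delta_z$ is a Carleson measure [Gar, Ch. VII].
* On $\mathbb D$, the $\ell^2$ corona problem of Theorem A is solvable with bound $C\delta^{-2}\log(e/\delta)$ (Uchiyama; see [TW]).
* A finitely generated Fuchsian group $G$ with limit set $\Lambda(G)\ne\mathbb T$ satisfies $\sum_G(1-|\gamma0|)^s<\infty$ for some $s<1$ [Be1].

## 2. Averaging functions

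A *regular domain* in a noncompact surface $Y$ is a relatively compact domain $\Omega$ whose closure is a bordered surface with analytic boundary, and for which $\pi_1(\Omega)\to\pi_1(Y)$ is injective. Regular domains exhaust $Y$. Each component $\widetilde\Omega$ of $\pi^{-1}(\Omega)$ is a universal covering of $\Omega$.

We call $\Omega$ a *core* if $\pi_1(\Omega)\to\pi_1(Y)$ is bijective. If $Y$ has finite type, all large regular domains are cores. If $Y$ has a Green function, $L$ is compact and $\varepsilon>0$, Dini's theorem applied to $g_Y-g_\Omega$ gives
$$g_Y\le(1+\varepsilon)g_\Omega\quad\text{on }L\times L\quad\text{for all large }\Omega.\tag{1}$$

An *averaging function* for a surface $X$ is a holomorphic function $h$ on its universal covering such that, summing over the deck group,
$$\sum_\gamma h\circ\gamma=1,\qquad [h]:=\sup\sum_\gamma|h\circ\gamma|<\infty .$$
Put $k(X)=\inf[h]\in[1,\infty]$. For noncompact $Y$ put
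$$K(Y)=\sup\{k(\Omega):\Omega\subset Y\text{ regular}\}.$$

**Lemma 2.1.** *If $\iota:X\to Y$ is holomorphic and injective on $\pi_1$, then $k(X)\le k(Y)$ and $K(X)\le K(Y)$.*

*Proof.* Let $\tilde\iota$ be a lift to the universal coverings, and write $\pi_1(Y)=\bigsqcup_t t\,\iota_*\pi_1(X)$. If $h$ is an averaging function for $Y$, then $\sum_t h\circ t\circ\tilde\iota$ is one for $X$, with no larger bound. For the second inequality, note that $\iota$ maps each regular domain $\pi_1$-injectively into a regular domain. ∎

**Lemma 2.2.** *If $X=\mathbb D/G$ and $K(X)<\infty$, then $X$ has a Forelli projection $P$ of norm at most $K(X)$, also on functions whose values are operators between Hilbert spaces. If $f$ is constant on an orbit, then $Pf=f$ on that orbit.*

*Proof.* Exhaust $X$ by regular domains $\Omega_n$ containing the image of $0$. The components $\widetilde\Omega_n\ni0$ increase to $\mathbb D$, and their stabilizers $G_n$ increase to $G$. Choose averaging functions $h_n$ on $\widetilde\Omega_n$ with $[h_n]\le K(X)+1/n$, and set
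$$Pf=\lim_{\mathcal U}\sum_{\gamma\in G_n}(h_nf)\circ\gamma.$$
The limit is taken pointwise along a fixed free ultrafilter, in the weak operator topology. By Montel's theorem $Pf$ is holomorphic. Invariance, the module property, the norm bound and the last assertion all pass to the limit. ∎

## 3. Estimates on a bordered surface

Let $\Omega\subset Y$ be regular. In this section we uniformize $\Omega$ itself:
$$\Omega=\mathbb D/G,\qquad \overline\Omega=\mathbb D_G/G,\qquad \mathbb D_G=\overline{\mathbb D}\setminus\Lambda(G).$$
The action on $\mathbb D_G$ is free, proper and cocompact, and $\Lambda(G)$ has length zero.

A *partition on* $\overline\Omega$ is a finite family of real functions $\psi_j\in C_c^\infty(\mathbb D_G)$ with $\sum_{j,\gamma}(\psi_j\circ\gamma)^2=1$. These give the same energies on $\overline\Omega$ as the partitions over $\overline\Omega$ of Section 1. Indeed, $\mathbb D_G$ is identified with one component of $\pi^{-1}(\overline\Omega)$. In one direction, translate to this component the finitely many nonzero restrictions of the $\psi_j$ to components. In the other, extend each $\psi_j$ smoothly so that it vanishes on the other components.

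For a partition consisting of one function $\psi$, write $\psi_\gamma=\psi\circ\gamma$ and
$$W=\sum_\gamma|\psi_\gamma\Delta\psi_\gamma|,\qquad w_\psi=W\,dA .$$
Since $\Delta\sum\psi_\gamma^2=0$, we have $\sum|\nabla\psi_\gamma|^2\le W$.

A *density* is a measure on $\overline\Omega$ given by a nonnegative Lipschitz function times a smooth area form. Both $e_\psi$ and $w_\psi$ are densities. An *admissible metric* is a positive $\sigma\in C^\infty(\mathbb D_G)$ with
$$(\sigma\circ\gamma)|\gamma'|=\sigma\quad(\gamma\in G),\qquad \Delta\log\sigma\ge0 .$$
Put $\ell(\sigma)=\int_{\partial\Omega}\sigma|dz|$ and $\rho=1-|z|^2$. The product $\rho\sigma$ is a function on $\overline\Omega$.

By *folding* an integral we mean summing it over the translates of a fundamental set. We use Green's formula in the form
$$\int_{\mathbb D}\rho\,\Delta F\,dA+4\int_{\mathbb D}F\,dA=2\int_{\mathbb T}F\,|dz|,\qquad F\in C^2(\overline{\mathbb D}).\tag{2}$$

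**Lemma 3.1.** *For every partition $\psi$, density $\nu$ and admissible $\sigma$,*
$$\int_\Omega\rho\sigma\,d\nu\le2\exp\big(\|\nu+e_\psi\|_{\Omega,\Omega}\big)\,\ell(\sigma).$$

*Proof.* Let $\varphi\in C^2(\overline\Omega)$ solve $\Delta\varphi\,dA=\nu+e_\psi$ with $\varphi=0$ on $\partial\Omega$. Then $\varphi\ge-\|\nu+e_\psi\|_{\Omega,\Omega}$. For $u=\sigma e^\varphi$ we have $\Delta u\ge|\nabla u|^2/u+u\Delta\varphi$. Completing the square gives
$$\Delta(\psi_j^2u)\ge u\big(\psi_j^2\Delta\varphi-4|\nabla\psi_j|^2+\Delta(\psi_j^2)\big).$$
Insert this in (2), sum over $j$ and fold. The last term disappears, since $\rho u$ is invariant and $\sum_{j,\gamma}(\psi_j\circ\gamma)^2=1$. We obtain $\int_\Omega\rho\sigma e^\varphi\,d\nu\le2\ell(\sigma)$. ∎

**Proposition 3.2.** *Let $\psi$ be a one-function partition such that $\int_\Omega\rho\sigma\,dw_\psi\le A\,\ell(\sigma)$ for all admissible $\sigma$. Then $k(\Omega)\le C(1+A)$, with $C$ absolute.*

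*Proof.* Let $T$ be the set of $\tau\in G$ for which the supports of $\psi$ and $\psi_\tau$ meet. It is finite, and $T=T^{-1}$. For $\tau\in T$ put
$$\eta_\tau=\psi^2\,\bar\partial(\psi_\tau^2),\qquad\chi_\tau=\psi\psi_\tau .$$
These functions are smooth on $\overline{\mathbb D}$. The product rule and Cauchy–Schwarz give
$$\sum_\tau\big(|\nabla\chi_\tau|^2+|\chi_\tau\Delta\chi_\tau|+|\partial\eta_\tau|+\psi^2|\nabla\psi_\tau|^2\big)\le Cq,\tag{3}$$
where $q=|\nabla\psi|^2+|\psi\Delta\psi|+\psi^2W$.

*Step 1: a dual estimate.* Given polynomials $(p_\tau)_{\tau\in T}$, set
$$\sigma=\max_{\tau\in T,\ \gamma\in G}|p_\tau\circ\gamma|\,|\gamma'|,\qquad \ell=\ell(\sigma).$$
We claim that
$$\Big|\sum_\tau\int_{\mathbb D}\eta_\tau p_\tau\,dA\Big|\le C(1+A)\,\ell .\tag{4}$$
The series $\sum|\gamma'|^2$ converges locally uniformly near $\mathbb D_G$. Hence $\sigma$ is the locally uniform limit of the admissible metrics
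$$\Big(\sum_\gamma|\gamma'|^{2m}\Big(m^{-2m}+\sum_\tau|p_\tau\circ\gamma|^{2m}\Big)\Big)^{1/(2m)},$$
and the hypothesis applies to $\sigma$. Folding gives
$$J:=\int_{\mathbb D}\rho\sigma q\,dA\le3A\ell,\qquad\int_{\mathbb T}\psi^2\sigma|dz|=\ell .$$

For $u=(|p_\tau|^2+\varepsilon^2)^{1/2}$ we have $\Delta u\ge|p_\tau'|^2/u$ and $|\nabla u|\le|p'_\tau|$. Therefore
$$\Delta(\chi_\tau^2u)\ge\frac{\chi_\tau^2|p_\tau'|^2}{2u}-8u|\nabla\chi_\tau|^2+u\Delta(\chi_\tau^2).$$
Apply (2), let $\varepsilon\to0$, and sum over the $\tau$ with $p_\tau\not\equiv0$. By (3), $|p_\tau|\le\sigma$ and $\sum\chi_\tau^2=\psi^2$, we get
$$S:=\sum_\tau\int_{\mathbb D}\chi_\tau^2\Big(\rho\frac{|p_\tau'|^2}{|p_\tau|}+|p_\tau|\Big)dA\le C(\ell+J).$$

Since $1=2\rho-\partial(z\rho)$, integration by parts gives $\int F\,dA=\int\rho\,(2F+z\,\partial F)\,dA$ for $F\in C^1(\overline{\mathbb D})$. Also $|\eta_\tau|=|\chi_\tau||\psi||\nabla\psi_\tau|$. By (3) and Cauchy–Schwarz, the left side of (4) is thus at most
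$$\sum_\tau\int_{\mathbb D}\rho\Big(|\partial\eta_\tau||p_\tau|+|\eta_\tau|\big(|p_\tau'|+2|p_\tau|\big)\Big)dA\le CJ+C\sqrt{JS}.$$
This proves (4).

*Step 2: duality.* Let $\mathcal F\subset\mathbb T\setminus\Lambda(G)$ be a Borel fundamental set. The family $((p_\tau\circ\gamma)\gamma')_{\tau,\gamma}$ has norm $\ell$ in $L^1(\mathcal F;c_0(T\times G))$, whose dual is $L^\infty(\mathcal F;\ell^1(T\times G))$. Extend the functional in (4) by Hahn–Banach, and transport the $(\tau,\gamma)$ coordinate of the representing function to $\gamma\mathcal F$. This gives $b_\tau\in L^\infty(\mathbb T)$ with
$$\sum_{\tau,\gamma}|b_\tau\circ\gamma|\le C(1+A)\ \text{ a.e.},\qquad\int_{\mathbb T}b_\tau p\,dz=2i\int_{\mathbb D}\eta_\tau p\,dA$$
for every polynomial $p$.

Let $c_\tau\in C^\infty(\overline{\mathbb D})$ solve $\bar\partial c_\tau=\eta_\tau$. By Stokes' theorem, $b_\tau-c_\tau$ annihilates $z^ndz$ for all $n\ge0$, so it belongs to $H^\infty$. Hence $b_\tau$ is the boundary function of a bounded solution of $\bar\partial b_\tau=\eta_\tau$ in $\mathbb D$. Put
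$$h=\psi^2+\sum_{\tau\in T}\big(b_\tau-b_\tau\circ\tau^{-1}\big).$$
We have $\sum_\tau\eta_\tau=0$ and
$$\sum_\tau\bar\partial(b_\tau\circ\tau^{-1})=\sum_\tau\psi_{\tau^{-1}}^2\,\bar\partial(\psi^2)=\bar\partial(\psi^2).$$
So $h\in H^\infty(\mathbb D)$. Almost everywhere on $\mathbb T$ we have $\sum|h\circ\gamma|\le C(1+A)$ and $\sum h\circ\gamma=1$. Poisson integration gives the same relations in $\mathbb D$. ∎

Applying Lemma 3.1 with $\nu=w_\psi$ to any one-function partition, we see in particular that
$$k(\Omega)<\infty\quad\text{for every regular }\Omega.\tag{5}$$

The next lemma goes in the reverse direction and gains a logarithm.

**Lemma 3.3.** *Let $\Omega$ be a core of a regular domain $\Omega'$, and let $k(\Omega')<M$. There is a one-function partition $\psi$ on $\overline\Omega$ with*
$$\|e_\psi\|_{\overline\Omega,\Omega'}\le\log M,\qquad\|w_\psi\|_{\overline\Omega,\Omega'}\le\log M .$$

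*Proof.* Work on the universal covering disc of $\Omega'$. Take an averaging function $h$ with $[h]<M$, and let $H$ be its outer factor. Then $|h|\le|H|$, and $|H\circ\gamma|$ is at most the Poisson integral of $|h\circ\gamma|$. So the invariant function $N=\sum|H\circ\gamma|$ satisfies $1\le N\le[h]$.

Put $\psi=(|H|/N)^{1/2}$. The map $(H^{1/4}\circ\gamma)_\gamma$ is holomorphic into $\ell^4$, so $\Psi=(\psi_\gamma)_\gamma$ is a smooth map into the unit sphere of $\ell^2$. Since $\log|H|$ is harmonic,
$$\psi_\gamma\Delta\psi_\gamma=|\nabla\psi_\gamma|^2-\tfrac12\psi_\gamma^2\,\Delta\log N.$$
Summing and using $\Delta\sum\psi_\gamma^2=0$, we find
$$4\sum|\nabla\psi_\gamma|^2=\Delta\log N,\qquad\sum|\psi_\gamma\Delta\psi_\gamma|\le\tfrac34\Delta\log N .$$
The Riesz decomposition of the bounded subharmonic function $\log N$ gives
$$\|\Delta\log N\,dA\|_{\Omega',\Omega'}\le\log[h]<\log M.\tag{6}$$

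It remains to make the support compact. On the preimage of $\overline\Omega$ choose a smooth compactly supported $\theta\ge0$ with $\sum\theta\circ\gamma=1$. Let $\theta_n$ be the partial sums of this series. They equal $1$ on any compact set for large $n$. The functions $\theta_n\circ\gamma$ are bounded in $C^2$ on compact sets, uniformly in $n$ and $\gamma$. Hence $((\theta_n\psi)\circ\gamma)_\gamma\to\Psi$ locally in $C^2$, as maps into $\ell^2$.

Divide $\theta_n\psi$ by the norm of this vector. We obtain partitions whose two densities converge uniformly on $\overline\Omega$ to those computed above. Since (6) is strict, a large $n$ works. ∎

**Lemma 3.4.** *For admissible $\sigma$, $f\in H^\infty(\mathbb D)$ and $a\in\mathbb D$,*
$$\rho(a)\sigma(a)|f(a)|\le\frac1{2\pi}\int_{\mathbb T}|f|\sigma\,|dz|.$$

*Proof.* After conjugating $G$ we may take $a=0$. Choose a compact $Q\subset\mathbb D_G$ whose translates cover $\mathbb D_G$. As $Q$ avoids $\Lambda(G)$, for $z\in\gamma Q$ we have
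$$\sigma(z)\le C_\sigma/\rho(\gamma0),\qquad|z-\gamma0|\le C_Q\,\rho(\gamma0).$$
The radii meeting $\gamma Q$ therefore end in an arc of length $O(\rho(\gamma0))$. So the radial maximal function $\sigma^*$ satisfies $\int_{\mathbb T}(\sigma^*)^t\lesssim\sum\rho(\gamma0)^{1-t}$, which is finite for small $t>0$ by [Be1].

Thus $\log^+\sigma^*\in L^1$. Subharmonicity and Fatou's lemma give $\log\sigma(0)\le\frac1{2\pi}\int_{\mathbb T}\log\sigma\,|dz|$. Add the same inequality for $|f|$ and apply Jensen's inequality. ∎

## 4. Self-improvement

Let $X$ have finite type and a Green function. We say that $X$ satisfies $\mathcal E(A)$ if
$$\int_\Omega\rho\sigma\,d\nu\le A\,\|\nu\|_{\overline\Omega,X}\,\ell(\sigma)$$
for every core $\Omega$ of $X$, every density $\nu$ and every admissible metric $\sigma$ on $\overline\Omega$. As in Section 3, $\rho$ refers to the uniformization of $\Omega$.

**Proposition 4.1.** *If $X$ satisfies $\mathcal E(A)$ with $A\ge2$, and $K(X)<\infty$, then $K(X)\le CA\log A$.*

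*Proof.* Write $K=K(X)$ and fix a core $\Omega$. By (1) there is a core $\Omega'\supset\overline\Omega$ with $g_X\le2g_{\Omega'}$ on $\overline\Omega\times\overline\Omega$. Lemma 3.3 with $M=2K$ gives a partition with $\|w_\psi\|_{\overline\Omega,X}\le2\log2K$. By $\mathcal E(A)$ and Proposition 3.2,
$$k(\Omega)\le C(1+2A\log2K).$$
Every regular domain lies in a core, so $K\le C'A\log2K$. Since $K$ is finite, the assertion follows. ∎

**Theorem 4.2.** *If $Y$ has a Green function and $\kappa=\kappa(Y)\in[0,\infty]$, then*
$$e^\kappa\le K(Y)\le C(1+\kappa)e^\kappa .$$

*Proof.* Let $K(Y)<M$ and let $L$ be compact. Choose $\Omega\supset L$ satisfying (1), and enlarge it by a collar to get $\Omega'$. Lemma 3.3 gives a partition with $\|e_\psi\|_{L,Y}\le(1+\varepsilon)\log M$. This proves the first inequality.

Now let $\kappa<\infty$, and let $X$ be a regular domain in $Y$. Each core $\Omega$ of $X$ has a partition with $\|e_\psi\|_{\overline\Omega,Y}\le\kappa+1$. Since $g_\Omega\le g_X\le g_Y$, Lemma 3.1 applied to densities with $\|\nu\|_{\overline\Omega,X}=1$ shows that $X$ satisfies $\mathcal E(2e^{\kappa+2})$.

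By Lemma 2.1 and (5), $K(X)\le k(X)<\infty$. Proposition 4.1 gives $K(X)\le C(1+\kappa)e^\kappa$. Every regular domain of $Y$ is a regular domain of some such $X$, which proves the second inequality. ∎

## 5. A criterion for finiteness of $\kappa$

Call an open set $V\subset Y$ *elementary* if the fundamental group of each component has cyclic, possibly trivial, image in $\pi_1(Y)$.

**Lemma 5.1.** *Let $(\theta_j)$ be a locally finite family of smooth real functions on $Y$, each supported in an elementary open set, with $\sum\theta_j^2=1$. Then*
$$\kappa(Y)\le\Big\|4\sum|\nabla\theta_j|^2dA\Big\|_{Y,Y}.$$

*Proof.* Fix a compact $L$. Multiply the $\theta_j$ by a compactly supported cutoff equal to $1$ near $L$, and split them according to components. We get finitely many functions, still denoted $\theta_j$, each compactly supported in a connected elementary set $V_j$. Choose a component $\widetilde V_j$ of $\pi^{-1}(V_j)$. If its stabilizer is trivial, let $\psi_j=\theta_j\circ\pi$ on $\widetilde V_j$.

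Otherwise the stabilizer is an infinite cyclic group $\langle\tau\rangle$. Using a partition of unity, choose a smooth $t:\widetilde V_j\to\mathbb R$ with $t\circ\tau=t+1$. Fix $\alpha\in C_c^\infty(\mathbb R)$ with $\sum_n\alpha(x+n)^2=1$, and put $\phi_m=m^{-1/2}\alpha(t/m)$ for $m\in\mathbb N$. Then
$$\sum_n(\phi_m\circ\tau^n)^2=1,\qquad\sum_n|\nabla(\phi_m\circ\tau^n)|^2=O(m^{-2})$$
locally uniformly. Let $\psi_j=(\theta_j\circ\pi)\phi_m$ on $\widetilde V_j$.

Extended by zero, the $\psi_j$ form a partition over $L$. The cross terms in its energy cancel, so on $L$ the energy tends uniformly to $4\sum|\nabla\theta_j|^2dA$ as $m\to\infty$. ∎

**Proof of Theorem C(i).** The surface $Y$ is the interior $R$ of a compact bordered surface, minus finitely many points. Cover $\overline R$ by finitely many coordinate discs and half-discs, each containing at most one puncture. Take smooth $\theta_j$ subordinate to this cover with $\sum\theta_j^2=1$. The measure $\sum|\nabla\theta_j|^2dA$ is smooth on $\overline R$, so its potential with respect to $g_Y=g_R$ is bounded. Apply Lemma 5.1. ∎

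## 6. Necessity

In this section $Y=\mathbb D/\Gamma$ is not assumed to have a Green function. Consider the following separation property.

**(S)** *If $H\le\Gamma$, and $Z_0,Z_1\subset\mathbb D$ are disjoint $H$-invariant sets whose union is interpolating, then some $H$-invariant $F\in H^\infty(\mathbb D)$ equals $0$ on $Z_0$ and $1$ on $Z_1$.*

Clearly (b) implies (S).

**Lemma 6.1.** *Condition (a), for pairs of functions, implies* (S).

*Proof.* Let $B_j$ be the Blaschke product of $Z_j$. Since $Z_0\cup Z_1$ is interpolating, $B_0$ and $B_1$ generate the unit ideal of $H^\infty(\mathbb D)$, so $\inf(|B_0|+|B_1|)>0$. Each element of $H$ multiplies $B_j$ by a unimodular constant. Hence $B_j$ is invariant under the commutator subgroup $H'$.

Solve $B_0u_0+B_1u_1=1$ on $\mathbb D/H'$. Then $F_0=B_0u_0$ is $H'$-invariant and has the required values. The $H'$-invariant holomorphic functions with these values and norm at most $\|F_0\|_\infty$ form a convex set, compact for locally uniform convergence. The abelian group $H/H'$ acts on it by continuous affine maps. The Markov–Kakutani theorem gives a fixed point. ∎

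**Proposition 6.2.** *If $\Gamma$ is not finitely generated and satisfies* (S), *then $K(Y)<\infty$.*

*Proof.* Every finitely generated $G\le\Gamma$ has $\Lambda(G)\ne\Lambda(\Gamma)$. Otherwise the convex hull of $\Lambda(\Gamma)$ would have finite positive area modulo $G$. Then $G$ would have finite index, and $\Gamma$ would be finitely generated. In particular $\sum_G\rho(\gamma0)<\infty$, and $\mathbb D/G$ has the Green function $\sum_{\gamma\in G}g(z,\gamma w)$.

For finitely generated $G\le\Gamma$ and a finite family $S$ of points of $\mathbb D$, put
$$\mu(G,S)=\max_{s\in S}\sum_{\substack{(\gamma,t)\in G\times S\\(\gamma,t)\ne(1,s)}}g(s,\gamma t).$$
Call $(G,S)$ *sparse* if $\mu(G,S)<1$.

*Step 1: combining sparse pairs.* Let $(G_1,S_1)$ and $(G_2,S_2)$ be sparse. We show that
$$\big(\langle G_1,\alpha G_2\alpha^{-1}\rangle,\ S_1\sqcup\alpha S_2\big)\tag{7}$$
is sparse for some $\alpha\in\Gamma$.

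The fixed-point pairs of hyperbolic elements are dense in $\Lambda(\Gamma)^2$. Choose a hyperbolic $\tau\in\Gamma$ with attracting point $\xi_1\notin\Lambda(G_1)$ and repelling point $\xi_2\notin\Lambda(G_2)$. Choose small disjoint closed arcs $I_j$, centred at $\xi_j$ and avoiding $\Lambda(G_j)$, with $cI_j\cap I_j=\emptyset$ for $c\in G_j\setminus\{1\}$. The formula
$$|c'(\xi)|=\frac{\rho(c0)}{|\xi-c^{-1}0|^2},\qquad\xi\in\mathbb T,\tag{8}$$
gives $D\ge1$ with $|c'|\le D\rho(c0)$ on $I_j$ for all $c\in G_j$.

Given $\varepsilon>0$, take $\alpha=\tau^n$ with $n$ so large that $\alpha$ maps $\mathbb T\setminus I_2$ into $I_1$ and $\alpha^{-1}$ maps $\mathbb T\setminus I_1$ into $I_2$, with derivatives at most $\varepsilon$ on these sets. Consider the words
$$v=c_0\alpha^{\pm1}c_1\alpha^{\mp1}\cdots c_m,\qquad m\ge1,$$
with alternating exponents and $c_1,\dots,c_{m-1}\ne1$. Each $\alpha$ has a letter of $G_1$ on its left and a letter of $G_2$ on its right, and the reverse holds for $\alpha^{-1}$.

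Suppose $c_m$ is a letter of $G_j$. Take $\xi\in I_j$ if $c_m\ne1$, and $\xi\notin I_j$ if $c_m=1$. Following $\xi$ through the word and using (8), we get
$$\tfrac14\rho(v0)\le|v'(\xi)|\le\varepsilon^m\prod_{i=0}^mD\rho(c_i0).$$
With $B=D\max_j\sum_{c\in G_j}\rho(c0)$, it follows that
$$\sum_v\rho(v0)\le8\sum_{m\ge1}\varepsilon^mB^{m+1}\longrightarrow0\qquad(\varepsilon\to0).$$
Hence $\sum_vg(s,vt)\to0$ for all $s,t\in S_1\cup S_2$. In the sums defining $\mu$ for (7), every term not already present for $(G_1,S_1)$ or $(G_2,S_2)$ has the form $g(s,vt)$. So (7) is sparse for small $\varepsilon$.

*Step 2: a uniform constant.* There is $M\ge1$ such that, for every sparse $(G,S)$ and every $\epsilon\in\{\pm1\}^S$, some $G$-invariant holomorphic $F_\epsilon$ satisfies $\|F_\epsilon\|_\infty\le M$ and $F_\epsilon|_S=\epsilon$.

If not, there are sparse pairs $(G_n,S_n)$ with sign patterns that cannot be interpolated with norm at most $n$. Apply Step 1 repeatedly to obtain $\alpha_n\in\Gamma$. Let $H$ be generated by all the groups $\alpha_nG_n\alpha_n^{-1}$, and let $S=\bigsqcup\alpha_nS_n$. The points $\gamma s$, for $(\gamma,s)\in H\times S$, are distinct, and they satisfy Carleson's interpolation condition with sums at most $1$. By (S), one bounded $H$-invariant holomorphic $F$ realizes all the sign patterns. For $n>\|F\|_\infty$, the function $F\circ\alpha_n$ gives a contradiction.

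For a sparse pair, average over the signs and put $f_s=(\mathbb E[\epsilon_sF_\epsilon])^2$. These functions are $G$-invariant, and Bessel's inequality gives
$$f_s(s)=1,\qquad\sum_{s\in S}|f_s|\le M^2 .\tag{9}$$

*Step 3: passing to finite coverings.* Let $G\le\Gamma$ be finitely generated, and suppose $\mu(G,(a_i))\le3q$ with $q\ge1$. We construct $f_i\in H^\infty(\mathbb D)$ with
$$f_i(a_i)=1,\qquad\sum_i\sum_{\gamma\in G}|f_i\circ\gamma|\le5qM^2.\tag{10}$$

The group $G$ is free, hence residually finite. Choose decreasing normal subgroups $N_m$ of finite index with trivial intersection. They are finitely generated. Put $Q_m=G/N_m$, and let $S$ consist of the points $\gamma a_i$, with $\gamma$ running over representatives of $Q_m$.

For distinct $s,t\in S$, the weights $\sum_{\gamma\in N_m}g(s,\gamma t)$ are symmetric and have row sums at most $3q$. Split $S$ into $\lceil4q\rceil\le5q$ classes so as to minimize the total weight within classes. Each point then has weight at most $3/4$ to its own class, since otherwise moving it would lower the total.

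By normality, the remaining term $\sum_{\gamma\in N_m\setminus\{1\}}g(s,\gamma s)$ equals the same sum at one of the $a_i$. This is a tail of a convergent series, so it is less than $1/4$ for large $m$. Each class therefore forms a sparse pair with $N_m$.

By (9) there are $N_m$-invariant functions $f_{i,\gamma}$, $\gamma\in Q_m$, with $f_{i,\gamma}(\gamma a_i)=1$ and $\sum_{i,\gamma}|f_{i,\gamma}|\le5qM^2$. Put
$$f_i^{(m)}=\frac1{|Q_m|}\sum_{\gamma\in Q_m}f_{i,\gamma}\circ\gamma .$$
Then $f_i^{(m)}(a_i)=1$ and $\sum_i\sum_{\tau\in Q_m}|f_i^{(m)}\circ\tau|\le5qM^2$. Every finite subset of $G$ injects into $Q_m$ for large $m$, so a subsequential limit satisfies (10).

*Step 4: the embedding inequality.* We show that $X=\mathbb D/G$ satisfies $\mathcal E(10M^2)$ for every finitely generated $G\le\Gamma$.

Let $\Omega$ be a core of $X$ and let $\sigma$ be admissible. Let $\nu$ be a density of total mass $t$, normalized by $\|\nu\|_{\overline\Omega,X}=1/(2\pi)$. Choose independent random points $x_1,\dots,x_n\in\Omega$ with law $\nu/t$, and put $q=n/t$. Call $i$ *good* if $\sum_{j\ne i}g_X(x_i,x_j)\le2q$. Conditionally on $x_i$, this has probability at least $1/2$, by Markov's inequality. So for some outcome
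$$\sum_{i\text{ good}}(\rho\sigma)(x_i)\ge\frac q2\int_\Omega\rho\sigma\,d\nu .$$

Lift the good points to $a_i\in\mathbb D$. The invariant continuous function $\sum_{\gamma\in G\setminus\{1\}}g(a,\gamma a)$ is bounded over $\overline\Omega$. Thus, if $n$ was chosen large, $q\ge1$ and $\mu(G,(a_i))\le3q$.

Restrict the functions in (10) to $\widetilde\Omega$, which is the universal covering of $\Omega$ and has deck group $G$. Lemma 3.4 and folding give
$$\sum_{i\text{ good}}(\rho\sigma)(x_i)\le\frac{5qM^2}{2\pi}\,\ell(\sigma).$$
The last two inequalities prove $\mathcal E(10M^2)$.

*Step 5: conclusion.* Let $\Omega\subset Y$ be regular, and let $G$ be the stabilizer of a component $\widetilde\Omega$. Then $\widetilde\Omega/G\cong\Omega$ is a core of $X=\mathbb D/G$. By Theorem C(i) and Theorem 4.2, $K(X)<\infty$. Step 4 and Proposition 4.1 give
$$k(\Omega)\le K(X)\le CM^2\log(10M^2).$$
This bound is independent of $\Omega$. ∎

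## 7. Proofs of Theorems A and B

**Proof of Theorem A.** Assume (d), and let $X\to Y$ be nonconstant, holomorphic and injective on $\pi_1$. Pulling back $g_Y$ shows that $X$ has a Green function; write $X=\mathbb D/G$. Theorem 4.2 and Lemmas 2.1 and 2.2 give a projection $P$ with the stated norm. This proves (c).

Applying $P$ to a corona solution on $\mathbb D$ gives the stated corona estimate. Applying it to an interpolant of $G$-invariant data gives (b). The union of two $G$-orbits satisfies Carleson's interpolation condition, since the relevant sums are finite and constant on each orbit. So $H^\infty(X)$ separates points.

Carleson's corona theorem gives (c) ⇒ (a). Finally, each of (a) and (b) implies (S). Then (d) follows from Proposition 6.2 and Theorem 4.2 if $\Gamma$ is not finitely generated, and from Theorem C(i) if it is. ∎

**Proof of Theorem B.** If $\pi_1(Y)$ is abelian, then $Y$ is the sphere, $\mathbb C$, $\mathbb C^*$ or a torus. Bounded holomorphic functions on its coverings are constant, so the corona theorem holds trivially.

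Otherwise $Y=\mathbb D/\Gamma$. We first reduce to the case where $\Gamma$ is not finitely generated. If it is finitely generated, then $Y$ is a compact surface $\overline Y$ minus a finite set. In positive genus take an infinite cyclic covering of $\overline Y$. In genus zero put two punctures at $0,\infty$ and take $\exp:\mathbb C\to\mathbb C^*$. These coverings have no Green function, and this remains true after deleting the discrete preimage of the punctures. The resulting covering of $Y$ has no Green function and infinite hyperbolic area, so it is not of finite type. We replace $Y$ by it.

Suppose now that (a) holds. By Lemma 6.1 and Proposition 6.2, $K(Y)<\infty$. Take $\Omega_n,\widetilde\Omega_n,G_n$ as in Lemma 2.2. The first part of the proof of Lemma 3.3 gives maps $\Psi_n$ from $\widetilde\Omega_n$ into the unit sphere of $\ell^2(G_n)\subset\ell^2(\Gamma)$. They satisfy $\Psi_n\circ\tau=R_\tau\Psi_n$ for $\tau\in G_n$, where $R$ is the right regular representation.

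By (6), the $g_{\Omega_n}$-potentials of $\|\nabla\Psi_n\|^2dA$ are uniformly bounded. Since $Y$ has no Green function, $g_{\Omega_n}\to\infty$ uniformly on compact sets. Therefore $\int_B\|\nabla\Psi_n\|^2dA\to0$ for each disc $B\Subset\mathbb D$. By the Poincaré inequality, the means $v_n$ of $\Psi_n$ over $B$ satisfy $\int_B\|\Psi_n-v_n\|^2dA\to0$.

Given finitely many $\tau\in\Gamma$, choose $B$ to contain a small disc and its images under these $\tau$. Then $\|v_n\|\to1$ and $\|R_\tau v_n-v_n\|\to0$. So the regular representation has almost invariant vectors, and $\Gamma$ is amenable. This is impossible for a free group of infinite rank. ∎

## 8. Proof of Theorem C(ii) and (iii)

### A system of cuts

We work in the upper half-plane $\mathbb H$, and neighbourhoods are hyperbolic. For a closed dyadic interval $I$ put
$$Q(I)=I\times(0,|I|],\qquad T(I)=I\times[|I|/2,|I|].$$
A family $\mathcal A$ of dyadic intervals is *$p$-packed* if $\sum_{I\in\mathcal A,\,I\subset J}|I|\le p|J|$ for all dyadic $J$.

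Let $\mathcal A^*$ consist of the dyadic intervals that lie in some $I\in\mathcal A$ and share an endpoint with it. Put $\Sigma(\mathcal A)=\bigcup_{J\in\mathcal A^*}T(J)$. This closed set contains $\partial Q(I)\cap\mathbb H$ for each $I\in\mathcal A$. Its union with $\mathbb R\cup\{\infty\}$ is connected, so the components of $\mathbb H\setminus\Sigma(\mathcal A)$ are simply connected.

If $\mathcal A$ is $p$-packed, then $\mathcal A^*$ is $(3p+3)$-packed. Indeed, inside $J$, each $I\subset J$ contributes at most $3|I|$, and all larger $I$ together contribute at most $3|J|$. So if $\nu$ is hyperbolic area on the $R$-neighbourhood of $\Sigma(\mathcal A)$, then $\operatorname{Im}w\,d\nu(w)$ is a Carleson measure. The function $g_{\mathbb H}(z,\cdot)$ is locally integrable, and at hyperbolic distance at least $1$ from $z$ it is $O(\operatorname{Im}z\operatorname{Im}w/|z-\bar w|^2)$. Hence
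$$\|\nu\|_{\mathbb H,\mathbb H}\le C(p,R).\tag{11}$$

**Lemma 8.1.** *Let $U\subset\mathbb H$ be a domain and $0<r<1$. Suppose that $B\cap U$ is elementary in $U$ for every hyperbolic disc $B\subset\mathbb H$ of radius $r$. Let $\mathcal A=\{I:T(I)\not\subset U\}$, and let $\nu_{\mathcal A}$ be hyperbolic area on the $1$-neighbourhood of $\Sigma(\mathcal A)$. Then $\kappa(U)\le C(r)\|\nu_{\mathcal A}\|_{U,U}$.*

*Proof.* Take a maximal $r/4$-separated subset of $\Sigma(\mathcal A)$. For each of its points $a$, take a translate $\vartheta_a$ of a fixed radial bump function with values in $[0,1]$, equal to $1$ on $B(a,r/2)$ and supported in $B(a,r)$. The function $\vartheta_0=\prod_a(1-\vartheta_a)$ is supported in the elementary set $\mathbb H\setminus\Sigma(\mathcal A)\subset U$.

By bounded overlap, $(\vartheta_0^2+\sum\vartheta_a^2)^{1/2}$ is bounded below. Dividing by it gives functions $\theta_j$ as in Lemma 5.1, with $\sum|\nabla\theta_j|^2dA\le C(r)\nu_{\mathcal A}$. ∎

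### Part (ii)

First let $Y_0=\mathbb D\cong\mathbb H$. If $Z$ is interpolating, discs of a small fixed radius contain at most one point of $Z$, and the family $\mathcal A$ in Lemma 8.1 is $p$-packed for some $p$. By (11), $\kappa(\mathbb D\setminus Z)<\infty$.

Conversely, suppose $\kappa(\mathbb D\setminus Z)<\infty$. Let $b$ be the Blaschke factor of $a\in Z$, and let $B$ be the Blaschke product of a finite subset of $Z\setminus\{a\}$. The roots $b^{1/m}$ and $B^{1/m}$ are single-valued on a finite covering of $\mathbb D\setminus Z$. For large $m$, the larger of their moduli is at least $1/2$ everywhere. Theorem A gives
$$b^{1/m}u_1+B^{1/m}u_2=1,\qquad\|u_j\|_\infty\le M,$$
with $M$ depending only on $Z$. Average $B^{1/m}u_2$ over the fibres and remove the singularities. We get $F\in H^\infty(\mathbb D)$ of norm at most $M$, with $F(a)=1$ and $F=0$ at the zeros of $B$. Thus $|B(a)|\ge1/M$, and $Z$ is interpolating.

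For general $Y_0$, let $\pi_0:\mathbb D\to Y_0$ be the universal covering, and put $Y=Y_0\setminus Z$ and $\widetilde Z=\pi_0^{-1}(Z)$.

Suppose $Y$ satisfies (a). Then so does $Y_0$, because discrete sets are removable for bounded holomorphic functions. So does the covering $\mathbb D\setminus\widetilde Z$ of $Y$. Hence $\kappa(Y_0)<\infty$ and $\widetilde Z$ is interpolating.

Conversely, assume these two conditions, and take corona data on a covering $r:X\to Y$. Each component of $X'=\{(x,z)\in X\times\mathbb D:r(x)=\pi_0(z)\}$ covers $\mathbb D\setminus\widetilde Z$. By the disc case and the uniform bound in Theorem A, the data have bounded corona solutions $u_j$ on $X'$. For a regular $\Omega\subset Y_0$, choose an averaging function $h$ on $\widetilde\Omega$ with $[h]\le2K(Y_0)$. The functions
$$x\longmapsto\sum_{z\in\widetilde\Omega,\ \pi_0(z)=r(x)}h(z)\,u_j(x,z)$$
are corona solutions on $r^{-1}(\Omega\setminus Z)$, with a bound independent of $\Omega$. A normal family limit gives solutions on $X$. So $Y$ satisfies (a). ∎

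### Part (iii)

Transfer $U$ to $\mathbb H$ and take $r<\min(c,1)$. A disc $B$ of radius $r$ contains none of the removed discs, so the components of $B\cap U$ are simply connected. By Lemma 8.1 it suffices to bound
$$V=\int_Lg_U(\cdot,w)\,d\nu_{\mathcal A}(w)$$
independently of the compact set $L\subset U$. Let $M=\sup V<\infty$ and fix $z\in U$. Below, constants depend only on $c$, $\operatorname{dist}$ is Euclidean distance, and $\omega$ is harmonic measure in $\mathbb H$.

Let $\mathcal N$ be the family of dyadic $I$ with $\operatorname{dist}(z,I)<|I|$. It has boundedly many members of each length, and it contains all sufficiently large ancestors of any interval. Let $\mathcal I$ be the family of maximal members of $\mathcal A\setminus\mathcal N$. Then $\mathcal N\cup\mathcal I$ is $p$-packed for an absolute $p$, and
$$\Sigma(\mathcal A)\subset\Sigma(\mathcal N)\cup\bigcup_{I\in\mathcal I}Q(I).\tag{12}$$

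For $I\in\mathcal I$, choose a point $a_I$ in a removed disc, at hyperbolic distance at most $c$ from $T(I)$ and at least $c$ from $U$. For $w\in U$,
$$g_{\mathbb H}(w,a_I)\asymp\frac{|I|\operatorname{Im}w}{(|I|+\operatorname{dist}(w,I))^2}.$$
The right side is $O(\omega(w,I))$. Comparing with an adjacent interval, it is also $O(1-\omega(w,I))$. At $w=z$ it is comparable to $\omega(z,I)$, since $I\notin\mathcal N$. The intervals of $\mathcal I$ have disjoint interiors. Therefore the harmonic function
$$\beta=\omega\Big(\cdot,\mathbb R\setminus\bigcup_{I\in\mathcal I}I\Big)+\sum_{I\in\mathcal I}g_{\mathbb H}(\cdot,a_I)$$
on $U$ satisfies, for some $b=b(c)\ge1$,
$$0\le\beta\le b,\qquad\beta(z)\ge1/b,\qquad\beta\le b\,(1-\omega(\cdot,I))\quad(I\in\mathcal I).$$

Let $O=\{w\in U:\beta(w)>1/(2b)\}$. On $O$ we have $\omega(\cdot,I)\le1-1/(2b^2)$ for all $I\in\mathcal I$. So the points of $O\cap Q(I)$ lie within bounded hyperbolic distance of $\partial Q(I)\cap\mathbb H$. By (12), $\nu_{\mathcal A}|_O$ is carried by a $C(c)$-neighbourhood of $\Sigma(\mathcal N\cup\mathcal I)$. By (11), its contribution to $V$ is at most a constant $C_1(c)$.

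The rest of $V$ is the Green potential of a measure on the compact set $L\setminus O$. The positive harmonic function $M\big(1+\frac1{2b^2}-\frac\beta b\big)$ is at least $M$ on that set. By the domination principle it majorizes this potential throughout $U$. Evaluating at $z$ gives
$$V(z)\le C_1+M\Big(1-\frac1{2b^2}\Big).$$
Taking the supremum over $z$, we obtain $M\le2b^2C_1$. ∎
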